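\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\VV}{\mathcal V}

\begin{document}

\title[Growth of an expanding flame]{Absence of power-law self-acceleration for an expanding Sivashinsky flame with or without forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Filyand--Sivashinsky--Frankel equation for an outward propagating flame. Its numerical solutions show a mean radius growing roughly like $t^{3/2}$, and it has been disputed whether this growth is intrinsic or caused by noise. We prove that it is not the long-time law of the equation, either unforced or with bounded forcing. Without forcing, every $H^2$ initial front, of any size, has radius $t+O(\log^2t)$, and its mean speed tends to the laminar speed. We also find the exact coefficient of $\log^2t$. With bounded forcing, in any dimension, the mean radius is $O(t\log^2t)$. The corresponding bound on the speed in a channel of width $2\pi L$ is $O(\log^2L)$, and this order is attained with a forcing that tends to zero as $L\to\infty$.

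The unforced results rest on a one-sided coupling of Fourier modes and a weighted norm adapted to it. Ye and Tanveer used this device for the linearization about a translating Hele-Shaw bubble. After a Cole--Hopf substitution it applies here to the full nonlinear equation.
\end{abstract}

\maketitle

\section{Introduction}

Thermal expansion makes a premixed flame unstable. As in viscous fingering, a long wave grows at a rate proportional to its wavenumber. For weak expansion, Sivashinsky \cite{Siv} reduced the motion of the front to one nonlocal equation, which has become the standard model of this instability. Large outward propagating flames are observed to wrinkle and accelerate, and Gostintsev {\it et al.} \cite{GIS} fitted their radii by the law $t^{3/2}$. Filyand, Sivashinsky and Frankel \cite{FSF} adapted the equation to a circular front and found such an acceleration numerically. Karlin and Sivashinsky \cite{KS} later simulated a version for spherical flames.

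The meaning of these computations has been in dispute. Rahibe {\it et al.} \cite{RASL} reproduced the power law and examined the effect of round-off on it. On the other hand, the equation has exact solutions whose slope has finitely many complex poles per period \cite{TFH}, \cite{Jou}, and these do not accelerate. Kupervasser, Olami, Procaccia and Galanti \cite{KOP}, \cite{OGKP} therefore argued that the power law is produced by noise, which keeps supplying new poles. That argument does not cover general initial data, which are not described by finitely many poles. For a noisy channel of width proportional to $L$, simulations give a speed of about $L^{0.4}$ followed by saturation \cite{KO}. The rigorous literature treats planar fronts: global existence, analyticity in a strip and a compact attractor in one dimension \cite{GH}, bifurcation of steady states \cite{CGS}, and global regularity for a modified equation in higher dimensions \cite{Ibd}. We know of no earlier result that excludes the $t^{3/2}$ law for general data, with or without noise.

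This paper decides the question for the unforced equation and for every bounded forcing. Let $\MM$ be the unit sphere $\mathbb S^d$ or the torus $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$. We take the Markstein length and the laminar speed as units. The position $R(\theta,t)$ of the front, $\theta\in\MM$, satisfies
\begin{equation*}
R_t=1+\frac1{\rho^2}\Big(\Delta R+\frac12|\nabla R|^2\Big)+\frac\gamma\rho\Lambda R+\eta,\qquad R(\cdot,0)=R_0.\tag{O.1}
\end{equation*}
Here $\Lambda=(-\Delta)^{1/2}$, the constant $\gamma>0$ measures thermal expansion, and $\eta(\theta,t)$ is the forcing. Let $\av{\cdot}$ denote the average over $\MM$. For an expanding flame, $\rho$ is the mean radius:
\begin{equation*}
\rho(t)=\av{R(\cdot,t)}>0.\tag{O.2}
\end{equation*}
For a periodic channel of width $2\pi L$ we take $\MM=\mathbb T^d$ and
\begin{equation*}
\rho(t)\equiv L.\tag{O.3}
\end{equation*}
The equation of \cite{FSF} is (O.1)--(O.2) with $d=1$ and $\eta=0$.

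Our starting point is an idea of Ye and Tanveer \cite{YT}. In the linearization about a translating Hele-Shaw bubble, Fourier mode $k$ is driven by mode $k+1$ but not by mode $k-1$. They introduced a weight increasing with $k$, which makes this coupling small for any surface tension. We show that the Fourier coefficients of $e^{R/2}$ have a one-sided coupling of the same kind, with no linearization. A weight increasing with $k$ then controls solutions of arbitrary size.

\begin{definition}
For $d=1$ we write $f=\sum_k\hat f(k)e^{ik\theta}$ and $\|f\|^2=\av{|f|^2}$. The Hilbert transform $\HH$ has symbol $-i\,\mathrm{sgn}(k)$, so that $\Lambda=\HH\partial_\theta$.
\end{definition}

Without forcing we have the following two results.

\begin{theorem}\label{thm:free}
Let $d=1$, $\eta=0$, $\gamma>0$, and let $R_0\in H^2$ with $\rho_0=\av{R_0}>0$. Then {\rm(O.1)--(O.2)} has a unique solution $R\in C([0,\infty),H^2)$. There is $C$, depending on $\gamma$ and $R_0$, such that for $t\ge2$
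\[
\max_\theta|R(\theta,t)-t|\le C\log^2t,\qquad \|R-\rho\|\le C\log t,\qquad 0\le\rho'(t)-1\le \frac{C\log^2t}{t}.
\]
\end{theorem}

\begin{theorem}\label{thm:exact}
In the setting of Theorem \ref{thm:free}, let
\[
\kappa=\frac{\gamma^2}{2}\Big(\int_0^\infty\frac{dt}{\rho(t)^2}\Big)^{-1}\ \ge\ \frac{\gamma^2\rho_0}2 .
\]
Then $\limsup_{t\to\infty}(\rho(t)-t)/\log^2t\le\kappa$. Equality holds unless the Fourier coefficients of $e^{R_0/2}$ are $O(e^{-ck^2})$ for some $c>0$. If $R_0$ is a nonconstant trigonometric polynomial, then
\[
\rho(t)=t+(\kappa+o(1))\log^2t\qquad\text{as }t\to\infty.
\]
\end{theorem}

\begin{remark}
Both proofs are completed in \S4. Thus an unforced flame neither accelerates in the long run nor roughens at a power rate, and after rescaling by $t$ it tends to the unit circle. The equality case of Theorem \ref{thm:exact} includes every $R_0$ that is not real analytic.
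\end{remark}

Forcing destroys the one-sided coupling, and even a very weak forcing can sustain a large speed. We show this in a channel, where the unforced steady pole solutions of \cite{TFH} have speed at most $1+\gamma^2/2$.

\begin{theorem}\label{thm:steady}
If $\gamma L$ is sufficiently large, there is a smooth time-independent $\eta$ with $\|\eta\|_\infty\le\gamma^2(\gamma L)^{-1/4}$ for which {\rm(O.1), (O.3)} has a smooth steadily translating solution with speed at least
\[
1+\frac{\gamma^2}{18\pi^2}\log^2(\gamma L).
\]
\end{theorem}

No bounded forcing can do more than this, in either geometry.

\begin{theorem}\label{thm:forced}
Let $d\ge1$. Let $R$ be a smooth solution of {\rm(O.1)} on $[0,T]$, where $\rho$ is any continuous function with $0<\rho\le\rho_*$. Then
\begin{equation}\label{forced}
\av{R(\cdot,T)}\le 2\max R_0-\min R_0+T+3\int_0^T\|\eta\|_\infty\,dt+C\gamma^2T\log^2(2+\gamma\rho_*),
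\end{equation}
where $C$ depends only on $\MM$. In particular, if $\eta$ is bounded, every global smooth solution of {\rm(O.1)--(O.2)} satisfies $\rho(t)=O(t\log^2t)$. In a channel, the long-time mean speed is at most $1+3\sup|\eta|+C\gamma^2\log^2(2+\gamma L)$.
\end{theorem}

\begin{remark}
Theorem \ref{thm:steady} is proved in \S5 and Theorem \ref{thm:forced} in \S6. Together they show that $\log^2L$ is the exact order of the largest speed in a forced channel. We do not prove that an expanding flame attains the order $t\log^2t$, and we do not treat white noise. The results concern the model (O.1), so they do not contradict the experiments.
\end{remark}

The plan is as follows. In \S2 we rewrite the unforced problem as a triangular system for Fourier coefficients. In \S3 we prove the weighted estimates and a factorization lemma, and in \S4 we apply them to the expanding flame. Sections 5 and 6 treat forced fronts and are independent of \S\S2--4. The routine proof of global existence is in the appendix.

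\section{Equivalent evolution equations}

In \S\S2--4 we assume the hypotheses of Theorem \ref{thm:free}. Constants $c,C$ there may depend on $\gamma$ and $R_0$.

\begin{definition}
We set $g=(R-t)/2$, $u=g_\theta$, $M(t)=\max_\theta g(\theta,t)$, and
\[
a=\frac1{\rho^2},\qquad b=\frac\gamma\rho,\qquad \sigma(t)=\int_0^ta\,ds,\qquad\tau(t)=\int_0^tb\,ds .
\]
\end{definition}

Equations (O.1)--(O.2) become
\begin{equation*}
g_t=a(g_{\theta\theta}+g_\theta^2)+b\Lambda g,\qquad \rho=t+2\av g.\tag{A.1}
\end{equation*}
Averaging (A.1), and testing its derivative with $u$, we obtain
\begin{equation*}
\rho'=1+2a\|u\|^2,\qquad \frac12\frac d{dt}\|u\|^2=\sum_k(b|k|-ak^2)|\hat u(k)|^2.\tag{A.2}
\end{equation*}

\begin{prop}\label{prop:exist}
Equation {\rm(A.1)} has a unique solution $g\in C([0,\infty),H^2)$ with $g(\cdot,0)=R_0/2$. It is smooth for $t>0$.
\end{prop}

The proof is given in the appendix.

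\begin{note}\label{note:basic}
By (A.2), $\rho$ is increasing and $\rho\ge\rho_0+t$. Hence
\[
\av g>0,\qquad \sigma(t)\uparrow\sigma_\infty\le1/\rho_0,\qquad\tau(t)\le\gamma\log(1+t/\rho_0).
\]
Since $\tau'/\sigma'=\gamma\rho$ increases, so does $\tau/\sigma$. Also $bk-ak^2\le\gamma^2/4$ for all real $k$.
\end{note}

We now make the Cole--Hopf substitution \cite{Hopf}. It does not linearize (A.1), but it makes the equation triangular.

\begin{lemma}\label{lem:tri}
Let $\psi=e^g=\sum_kc_k(t)e^{ik\theta}$ and $V_j(t)=2j\,\hat g(-j;t)$. Then for every $k\in\mathbb Z$,
\begin{equation*}
c_k'=(bk-ak^2)c_k+b\sum_{j\ge1}V_j\,c_{k+j}.\tag{B.1}
\end{equation*}
\end{lemma}

\begin{proof}
By (A.1), $\psi_t=a\psi_{\theta\theta}+b\psi\Lambda g$. Comparing Fourier coefficients gives $\Lambda g=-ig_\theta+\sum_{j\ge1}V_je^{-ij\theta}$. Since $\psi g_\theta=\psi_\theta$,
\[
\psi_t=a\psi_{\theta\theta}-ib\psi_\theta+b\psi\sum_{j\ge1}V_je^{-ij\theta},
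\]
and this is (B.1).
\end{proof}

\section{Preliminary lemmas}

\begin{definition}
For $y\ge0$, the weighted norm of $\psi$ and the weighted size of the coupling are
\[
N(y,t)=\sum_{k\in\mathbb Z}e^{ky}|c_k(t)|,\qquad \VV(y,t)=\sum_{j\ge1}e^{-jy}|V_j(t)|.
\]
For $K>0$ we set $y_K=2K\sigma-\tau$. When $y_K\ge0$ on $[0,t]$, we also set
\[
Q_K(t)=\int_0^tb(s)\,\VV(y_K(s),s)\,ds.
\]
\end{definition}

\begin{note}\label{note:norm}
Since $\psi$ is real, $N(y,t)=\sum_k\cosh(ky)|c_k|$. Thus $N$ increases with $y$ and bounds $|\psi|$ on the strip $|\mathrm{Im}\,\theta|\le y$. In particular $M(t)\le\log N(y,t)$. Time-dependent exponential weights are familiar from Gevrey regularity \cite{FT}. Their main role here is the one they have in \cite{YT}: they make $\VV$ small.
\end{note}

\begin{lemma}\label{lem:V}
For $y\ge0$ we have $\VV(y,t)\le Ce^{-y}\|g(\cdot,t)\|_{H^2}$. For $y\ge1$ we have $\VV(y,t)\le6e^{-y}M(t)$.
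\end{lemma}

\begin{proof}
The first bound is the Cauchy--Schwarz inequality. For $j\ne0$ we have $|\hat g(j)|\le\av{M-g}\le M$, because $\av g>0$. The second bound follows, since $2\sum_jje^{-jy}=2e^{-y}(1-e^{-y})^{-2}$.
\end{proof}

\begin{lemma}\label{lem:weight}
Suppose $y_K\ge0$ on $[0,t]$. Then
\begin{equation}\label{upper}
N(y_K(t),t)\le N(0,0)\exp\big(K^2\sigma(t)+Q_K(t)\big).
\end{equation}
Further, for every integer $k\ge K$,
\begin{equation}\label{lower}
\big|c_k(t)e^{k^2\sigma(t)-k\tau(t)}-c_k(0)\big|\le\big(e^{Q_K(t)}-1\big)\sup_{l>k}|c_l(0)|.
\end{equation}
\end{lemma}

\begin{proof}
On $[0,t]$ the sums $\sum|c_k|$ and $\sum|V_j|$ are bounded, and $bk-ak^2\le\gamma^2/4$. We may therefore iterate Duhamel's formula for (B.1) in $\ell^1$; the remainder after $r$ steps is $O(C_t^r/r!)$. This gives
\[
c_k(t)=\sum_{r\ge0}\ \sum_{j_1,\dots,j_r\ge1}c_{k+j_1+\dots+j_r}(0)\int\limits_{0<t_1<\dots<t_r<t}e^{\int_0^t(b\ell-a\ell^2)ds}\prod_{i=1}^rb(t_i)V_{j_i}(t_i)\,dt_i,
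\]
where $\ell(s)=k+\sum_{i:\,t_i>s}j_i$. Since $y_K'=2Ka-b$,
\[
b\ell-a\ell^2=aK^2-y_K'\ell-a(\ell-K)^2.
\]
Integrating, and using $y_K(0)=0$, we find
\begin{equation}\label{action}
\int_0^t(b\ell-a\ell^2)\,ds=K^2\sigma(t)-ky_K(t)-\sum_{i=1}^rj_i\,y_K(t_i)-\int_0^ta(\ell-K)^2ds.
\end{equation}
Moreover,
\[
\sum_{j_1,\dots,j_r\ge1}\ \int\limits_{0<t_1<\dots<t_r<t}\ \prod_{i=1}^rb(t_i)|V_{j_i}(t_i)|e^{-j_iy_K(t_i)}dt_i=\frac{Q_K(t)^r}{r!}.
\]
To obtain (\ref{upper}), discard the last term of (\ref{action}), multiply the series by $e^{ky_K(t)}$, and sum absolute values, first over $k$.

If $k\ge K$, then $\ell\ge k\ge K$, so the last integral in (\ref{action}) is at least $(k-K)^2\sigma(t)$. Also
\[
K^2\sigma-ky_K-(k-K)^2\sigma=k\tau-k^2\sigma .
\]
The term $r=0$ of the series is $c_k(0)e^{k\tau-k^2\sigma}$. Summing the bounds for $r\ge1$ gives (\ref{lower}).
\end{proof}

The next lemma will extend the pole representation of \cite{TFH} to arbitrary solutions.

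\begin{lemma}\label{lem:factor}
Fix $t$. Suppose $\log N(Y,t)\le BY^2$ for all $Y\ge Y_1$, where $Y_1\ge1$. Then there are at most countably many $p_j$, with $|p_j|<1$ and $n:=\sum_j|p_j|\le8BY_1$, such that
\begin{equation}\label{poles}
g=\av g+\sum_j\log|1-p_je^{i\theta}|^2.
\end{equation}
Consequently $M-\av g\le2n$, and $|\hat u(k)|\le n$ for all $k$.
\end{lemma}

\begin{proof}
The function $\psi$ is entire, $2\pi$-periodic and positive on $\mathbb R$. Let $\theta_j\pm iy_j$, with $y_j>0$, be its zeros in one period, counted with multiplicity. The mean of $\log|\psi(\cdot+iY)|$ is even in $Y$, so Jensen's formula reads
\begin{equation}\label{jensen}
\av{\log|\psi(\cdot\pm iY)|}=\av g+\sum_j(Y-y_j)_+\qquad(Y\ge0).
\end{equation}
Apply this at height $2Y$. Since $\av g>0$, at most $4BY$ of the $y_j$ lie in $(0,Y]$ when $Y\ge Y_1$. With $p_j=e^{-y_j-i\theta_j}$ we get
\[
n=\int_0^\infty\#\{j:y_j\le Y\}\,e^{-Y}dY\le4B(Y_1+1)\le8BY_1.
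\]
Hence $\Pi(z)=\prod_j(1-p_je^{iz})(1-\bar p_je^{-iz})$ is entire and has the same zeros as $\psi$. The count of zeros also gives $\log|\Pi|\le O(Y^2)$ on the lines $\mathrm{Im}\,z=\pm Y$.

On these lines $\log|\psi|$ and $\log|\Pi|$ are bounded above by $O(Y^2)$, and by Jensen's formula they have nonnegative means. Their $L^1$ norms over a period are therefore $O(Y^2)$. The function $\log|\psi/\Pi|$ is harmonic and periodic. For $k\neq0$, its $k$th Fourier coefficient on the line $\mathrm{Im}\,z=y$ is a combination of $e^{ky}$ and $e^{-ky}$. This coefficient is $O(y^2)$ as $y\to\pm\infty$, so it vanishes. Thus $\psi/\Pi$ is constant on $\mathbb R$, which proves (\ref{poles}).

The last assertions follow from $\log|1-p_je^{i\theta}|\le|p_j|$ and from $k\hat g(k)=-\sum_jp_j^k$ for $k\ge1$.
\end{proof}

\section{Expanding flame without forcing ($\eta=0$)}

\subsection{{\it A priori} estimates}

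For a given final time we choose the weight so that the total effect of the coupling is small.

\begin{prop}\label{prop:main}
There is $Y_0\ge1$ with the following property. Let
\[
T\ge1,\qquad Y\ge Y_0\log(2+\tau(T)),\qquad K=\frac{\tau(T)+Y}{2\sigma(T)}.
\]
Then $y_K\ge0$ on $[0,T]$, $Q_K(T)\le\frac13$, and
\begin{equation}\label{gauss}
\log N(Y,T)\le\frac{(\tau(T)+Y)^2}{4\sigma(T)}+\log N(0,0)+\frac13.
\end{equation}
\end{prop}

\begin{proof}
The constants below do not depend on $T$, $Y$ or $Y_0$. Since $\tau/\sigma$ increases, for $0<t\le T$ we have
\[
y_K(t)=\sigma(t)\Big(2K-\frac{\tau(t)}{\sigma(t)}\Big)\ge\frac{\sigma(t)}{\sigma(T)}\,Y\ge cY\min(t,1),\qquad c=\frac{\rho_0}{\rho(1)^2}.
\]
We require $cY_0\ge6$, so that $cY\ge1$. The first bound of Lemma \ref{lem:V} gives $Q_K(1)\le C/Y$.

Suppose that $Q_K(t)\le1$ for some $t\in[1,T]$. By (\ref{upper}) and Note \ref{note:norm}, for $s\le t$,
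\[
M(s)\le C+K^2\sigma(T)\le C(1+\tau(T)+Y)^2.
\]
The second bound of Lemma \ref{lem:V} then gives
\[
Q_K(t)-Q_K(1)\le C\tau(T)(1+\tau(T)+Y)^2e^{-cY}\le C(1+Y)^2e^{-cY/2},
\]
because $(2+\tau(T))^3\le e^{cY/2}$. Thus $Q_K(t)\le C_1/Y$ for a constant $C_1$, and this bound holds unconditionally at $t=1$. Choose $Y_0$ so large that $C_1/Y\le\frac13$. Continuity of $Q_K$ then yields $Q_K(T)\le\frac13$. Finally $y_K(T)=Y$, so (\ref{upper}) gives (\ref{gauss}).
\end{proof}

\subsection{Pole count and proof of Theorem \ref{thm:free}}

Take $Y=Y_0\log(2+\tau(t))$ in (\ref{gauss}). By Note \ref{note:basic}, $0<\rho-t\le2M(t)=O(\log^2t)$. Hence $1/t-1/\rho$ is integrable at infinity, and
\begin{equation}\label{tau}
\tau(t)=\gamma\log t+O(1).
\end{equation}
Since $\kappa=\gamma^2/(2\sigma_\infty)$, the same choice of $Y$ now gives
\begin{equation}\label{sharpupper}
\rho(t)-t\le2M(t)\le(\kappa+o(1))\log^2t.
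\end{equation}

By (\ref{gauss}), Lemma \ref{lem:factor} applies at every $t\ge1$, with $Y_1=Y_0(2+\tau(t))$ and with $B$ independent of $t$. Therefore
\begin{equation}\label{count}
M(t)-\av g+\sup_k|\hat u(k;t)|\le C\log(1+t)\qquad(t\ge1).
\end{equation}
As $|\hat g(k)|=|\hat u(k)|/|k|$, this proves $\|R-\rho\|\le C\log t$ for $t\ge2$.

Next put $\xi=|k|/(\gamma\rho)$, so that $b|k|-ak^2=\gamma^2(\xi-\xi^2)$. We have $\xi-\xi^2\le\frac14$ always, and $\xi-\xi^2\le-1$ for $\xi>2$. At most $4\gamma\rho$ nonzero modes have $\xi\le2$. By (A.2) and (\ref{count}), for $t\ge1$,
\[
\frac12\frac d{dt}\|u\|^2\le-\gamma^2\|u\|^2+5\gamma^3\rho\sup_k|\hat u(k)|^2\le-\gamma^2\|u\|^2+Ct\log^2(1+t).
\]
So $\|u\|^2\le Ct\log^2t$ for $t\ge2$, and the first equation in (A.2) gives the bound on $\rho'-1$.

Finally, splitting the Fourier series at $|k|=t^2$,
\[
\|g-\av g\|_\infty\le\sum_{0<|k|\le t^2}\frac{C\log t}{|k|}+\|u\|\Big(\sum_{|k|>t^2}k^{-2}\Big)^{1/2}\le C\log^2t.
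\]
Together with (\ref{sharpupper}), this bounds $\max|R-t|$. \qed

\subsection{Lower bound and proof of Theorem \ref{thm:exact}}

The upper bound is (\ref{sharpupper}), and $\kappa\ge\gamma^2\rho_0/2$ by Note \ref{note:basic}. Let
\[
K(T)=\frac{\tau(T)+Y_0\log(2+\tau(T))}{2\sigma(T)}=(1+o(1))\frac{\tau(T)}{2\sigma(T)}.
\]
This function is continuous on $[1,\infty)$ and tends to infinity.

Call an index $k$ \emph{dominant} if $|c_k(0)|\ge|c_l(0)|$ for all $l>k$. Since $e^{1/3}-1<\frac12$, estimate (\ref{lower}) and Proposition \ref{prop:main} show that every dominant $k\ge K(T)$ satisfies
\[
e^{M(T)}\ge|c_k(T)|\ge\tfrac12|c_k(0)|\,e^{k\tau(T)-k^2\sigma(T)}.
\]
Suppose that, along some sequence $T\to\infty$, there are dominant indices with
\begin{equation}\label{good}
K(T)\le k\le(1+o(1))K(T),\qquad\log|c_k(0)|=o(k^2).
\end{equation}
Then $M(T)\ge(1-o(1))\tau(T)^2/(4\sigma(T))$. By (\ref{tau}) and (\ref{count}), $\rho(T)-T\ge(\kappa-o(1))\log^2T$ along that sequence. It remains to verify (\ref{good}) in the two cases of the theorem.

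Suppose first that $c_k(0)$ is not $O(e^{-ck^2})$ for any $c>0$. Then $k^{-2}\log|c_k(0)|\to0$ along a sequence $k\to\infty$. Replace each such $k$ by an index at which
\[
m_k:=\max_{l\ge k}|c_l(0)|
\]
is attained. The new indices are dominant and have the same limit property. Choosing $T$ with $K(T)=k$ gives (\ref{good}).

Suppose next that $g_0=R_0/2$ is a trigonometric polynomial of degree $q\ge1$. The identity $\psi_\theta=g_\theta\psi$ gives
\begin{equation}\label{rec}
l\,c_l(0)=\sum_{|j|\le q}j\,\hat g_0(j)\,c_{l-j}(0).
\end{equation}
Take $l=k+q$ and solve for the term $j=q$. This gives $m_k\le C(k+1)m_{k+1}$ for $k\ge0$. Since $c_0(0)>0$, it follows that $m_k\ge c\,C^{-k}/k!$. Using (\ref{rec}) for all $l\ge k+q$, we also get $m_{k+q}\le Cm_k/k<m_k$ for large $k$. Hence $m_k$ is attained at an index $l\in[k,k+q)$. This index is dominant and satisfies $\log|c_l(0)|=O(l\log l)$. Taking $k=\lceil K(T)\rceil$, we obtain (\ref{good}) for all large $T$. \qed

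\section{Steady front in a channel with forcing ($\eta\ne0$)}

In this section constants are absolute. It suffices to take $d=1$, since a function of one variable is also a solution on $\mathbb T^d$. Let $\nu=1/(\gamma L)$. The function $R=(1+\gamma^2U)t+\gamma Lf(\theta)$ solves (O.1), (O.3) exactly when $u=f'$ satisfies
\begin{equation*}
\mathcal E[u]:=\nu u'+\tfrac12u^2+\HH u-U=-\eta/\gamma^2.\tag{C.1}
\end{equation*}
We need a smooth odd $u$ for which $U$ is large and $\mathcal E[u]$ is uniformly small.

For $\nu=0$ there are exact solutions with arbitrarily large speed. The case $S=0$ of the next lemma is the known logarithmic profile of a large crest; see \cite{TFH}, \cite{JD}.

\begin{lemma}\label{lem:inviscid}
For $S\in\mathbb R$ and $0<|\theta|<\pi$, let
\[
u_0(\theta)=\frac2\pi\,\mathrm{sgn}(\theta)\Big(\log\Big|\cot\frac\theta2\Big|-S\Big),\qquad U=\frac12+\frac{2S^2}{\pi^2}.
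\]
Then $\frac12u_0^2+\HH u_0=U$.
\end{lemma}

\begin{proof}
The function $G(\zeta)=\frac2{\pi^2}\big(\log\frac{1+\zeta}{1-\zeta}-S\big)^2$ lies in the Hardy space of the disk with exponent $2$. At $\zeta=e^{i\theta}$ we have $\frac{1+\zeta}{1-\zeta}=i\cot\frac\theta2$. Hence $\mathrm{Im}\,G=u_0$ and $\mathrm{Re}\,G=\frac12u_0^2-\frac12$. The claim follows from $\HH\,\mathrm{Im}\,G=G(0)-\mathrm{Re}\,G$.
\end{proof}

We now correct $u_0$ near its singular points $0$ and $\pi$.

\begin{definition}
For small $\nu$, let
\[
S=\tfrac16\log(1/\nu),\qquad\delta=e^{-2S}=\nu^{1/3},\qquad\Omega=(0,\delta)\cup(\pi,\pi+\delta).
\]
We write $\|\cdot\|_\Omega$ for the norm of $L^2(\Omega)$. A function $w\in L^2(\Omega)$ is extended to an odd periodic function that vanishes outside $\Omega\cup(-\Omega)$.
\end{definition}

\begin{note}\label{note:Omega}
Let $\varphi$ be the distance to the left endpoint of a component of $\Omega$. On the two components, $u_0=\frac2\pi(\log\cot\frac\varphi2\mp S)$. So $u_0\ge2S/\pi\ge\frac S2+1$ on $\Omega$ for small $\nu$, and $|u_0'\sin\theta|=2/\pi$. If $w$ is odd or even and vanishes outside $\Omega\cup(-\Omega)$, then parity gives $\|\HH w\|_\Omega\le\|w\|_\Omega$.
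\end{note}

\begin{lemma}\label{lem:inner}
For small $\nu$ there is $q\in H^1(\Omega)$, vanishing at both left endpoints, such that $v=q-u_0$ satisfies
\begin{equation}\label{inner}
\nu(v'+u_0')+u_0v+\tfrac12v^2+\HH v=0\quad\text{on }\Omega.
\end{equation}
Further, $\|v\|_\Omega\le C(\nu S)^{1/2}$ and $|v\sin\theta|\le C\nu^{1/2}$.
\end{lemma}

\begin{proof}
Let $\epsilon=A(\nu S)^{1/2}$, where the constant $A$ is fixed below. Given $\|w\|_\Omega\le\epsilon$, solve
\[
\nu q'+\tfrac12q^2=\tfrac12u_0^2-\HH w
\]
on each component of $\Omega$, with $q=0$ at the left endpoint. The right side is in $L^2(\Omega)$, so $q$ is bounded above.

We claim that $q>-1$. Otherwise there is an interval, of length $h$ say, on which $q$ passes from $0$ to $-1$ with $|q|\le1$. Integrating over it gives
\[
-\nu\ge\frac{S^2h}8-\epsilon\sqrt h\ge-\frac{2\epsilon^2}{S^2}=-\frac{2A^2}S\,\nu,
\]
which is false once $S>2A^2$. Hence $q$ exists on all of $\Omega$. For fixed $\nu$ it is bounded in $H^1(\Omega)$, uniformly in $w$. The map $w\mapsto q-u_0$ is therefore compact in $L^2(\Omega)$. It is continuous by uniqueness for the differential equation.

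To see that it preserves the ball, let $u_1=u_0$ where $\varphi\ge\nu$, and continue $u_1$ as a constant where $\varphi<\nu$. Put $e=\frac12(u_0^2-u_1^2)-\nu u_1'$. The formula in Note \ref{note:Omega} gives
\[
\tfrac S2+1\le u_1\le CS,\qquad\|u_0-u_1\|_\Omega\le C\nu^{1/2},\qquad\|e\|_\Omega\le CS\nu^{1/2}.
\]
The difference $p=q-u_1$ satisfies $\nu p'+\frac12(q+u_1)p=e-\HH w$, and $|p|\le CS$ at the left endpoints. Multiplying by $p$ and integrating,
\[
\tfrac S4\|p\|_\Omega^2\le C\nu S^2+\|p\|_\Omega(\|e\|_\Omega+\epsilon).
\]
Thus $\|q-u_0\|_\Omega\le C_2(\nu S)^{1/2}+4\epsilon/S$, with $C_2$ independent of $A$. This is at most $\epsilon$ if $A=2C_2$ and $S\ge8$. Schauder's theorem gives a fixed point $v$, which satisfies (\ref{inner}).

For the last bound let $z=v\sin\theta$. For odd $v$ we have $\sin\theta\,\HH v=\HH z$, as one checks on $v=\sin k\theta$. Multiplying (\ref{inner}) by $\sin\theta$ gives
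\[
\nu z'+\tfrac12(q+u_0)z=-\HH z+\nu(v\cos\theta-u_0'\sin\theta).
\]
Here $z\in H^1(\Omega)$ vanishes at the left endpoints. Multiply by $z$ and integrate over $\Omega$. We get $\frac S4\|z\|_\Omega^2\le\|z\|_\Omega(\|z\|_\Omega+C\nu)$, so $\|z\|_\Omega\le C\nu$. Integrating instead from a left endpoint to $\theta$, we get $\frac\nu2z(\theta)^2\le C\nu^2$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:steady}:}
Let $\chi$ be a smooth even cutoff with $0\le\chi\le1$ and $|\chi'|\le C/\delta$. We take it equal to $1$ within distance $\delta/2$ of $\{0,\pi\}$ and supported at distance less than $\delta$. The function
\[
u=u_0+\chi v=(1-\chi)u_0+\chi q
\]
is odd and lies in $H^1(\mathbb T)$. By parity, (\ref{inner}) also holds on $-\Omega$. Combining it with Lemma \ref{lem:inviscid},
\[
\mathcal E[u]=\nu(1-\chi)u_0'-\tfrac12\chi(1-\chi)v^2+\nu\chi'v+\big(\HH(\chi v)-\chi\HH v\big).
\]
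The first three terms are supported where $|\sin\theta|\ge\delta/4$, so they are bounded by $C\nu/\delta^2$. The commutator has a kernel bounded by $C/\delta$, so it is bounded by $C\delta^{-1}\|v\|_{L^1}\le C(\nu S/\delta)^{1/2}$. Hence
\[
\|\mathcal E[u]\|_\infty\le C\nu^{1/3}S^{1/2}\le\tfrac12\nu^{1/4}
\]
for small $\nu$.

Convolution with an even mollifier commutes with the linear terms of $\mathcal E$. Since $u$ is continuous, it commutes with the quadratic term up to an arbitrarily small uniform error. We thus obtain a smooth odd $u$ with $\|\mathcal E[u]\|_\infty\le\nu^{1/4}$. It has a periodic primitive $f$, and we define $\eta$ by (C.1). The speed is $1+\gamma^2U$, and $U\ge2S^2/\pi^2=\log^2(\gamma L)/(18\pi^2)$. \qed

\section{Evolution of a flame with forcing ($\eta\ne0$)}

In this section constants depend only on $\MM$. We subtract from $2R$ an average of $R$ that gives equal weight to each dyadic scale in a suitable range. The quadratic term then becomes a damping at all these scales. Using that term to damp long waves is also the purpose of the background flow method for the Kuramoto--Sivashinsky equation \cite{Good}.

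\subsection{Averaging over scales}

Let $P_s=e^{s\Delta}$. Since $\MM$ has nonnegative Ricci curvature, $|\nabla P_sf|^2\le P_s|\nabla f|^2$ for smooth $f$ \cite{BGL}. The next lemma is also standard; compare \cite{Vil}.

\begin{lemma}\label{lem:fisher}
Let $\omega>0$ be smooth with $\av\omega=1$. Put $\omega_s=P_s\omega$ and $I(s)=\av{|\nabla\omega_s|^2/\omega_s}$. Then $I(s)\le\min\{I(0),d/(2s)\}$, and $I(s)\le Ce^{-s}$ for $s\ge1$.
\end{lemma}

\begin{proof}
We have $I=-\av{\omega_s\Delta\log\omega_s}$. Bochner's formula and the Cauchy--Schwarz inequality give
\[
I'\le-2\av{\omega_s|\nabla^2\log\omega_s|^2}\le-\tfrac2d\av{\omega_s(\Delta\log\omega_s)^2}\le-\tfrac2dI^2,
\]
which proves the first bound. For $s\ge1$ the heat kernel of $\MM$ is bounded below by a positive constant, and its gradient is $O(e^{-s})$. The same then holds for $\omega_s$, which proves the second bound.
\end{proof}

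\begin{definition}
For $0<s_0<1$, let $J=3+\log(1/s_0)$ and
\[
\mu=\int_0^\infty m(s)P_s\,ds,\qquad Jm(s)=\begin{cases}(s_0s)^{-1/2},&s<s_0,\\ s^{-1},&s_0\le s\le1,\\ s^{-2},&s>1.\end{cases}
\]
\end{definition}

\begin{note}\label{note:mu}
We have $\int m=1$ and $m(s)\le1/s$. The operator $\mu$ is self-adjoint, preserves positivity and constants, and commutes with $\Delta$ and $\Lambda$. By Jensen's inequality, $|\nabla\mu f|^2\le\mu|\nabla f|^2$.
\end{note}

\begin{lemma}\label{lem:Lambda}
Let $\omega$ be as in Lemma \ref{lem:fisher}, let $R$ be smooth, and let $W=2R-\mu R$. Put $X=I(0)$ and $Z=\av{\omega\,\mu|\nabla R|^2}$. Then
\[
\av{\omega\Lambda W}^2\le C_3\,J(s_0X+J)\,Z.
\]
\end{lemma}

\begin{proof}
From $\Lambda=\int_0^\infty(\pi s)^{-1/2}(-\Delta)P_s\,ds$ we get $\Lambda W=\int_0^\infty h(s)(-\Delta)P_sR\,ds$, where
\[
h(s)=\frac2{\sqrt{\pi s}}-\int_0^s\frac{m(s')\,ds'}{\sqrt{\pi(s-s')}}.
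\]
Split the last integral at $s/2$. Using $\int m=1$ on the first part and $m\le2/s$ on the second, we see that it lies between $0$ and $3\sqrt2/\sqrt{\pi s}$. Hence $|h(s)|\le2s^{-1/2}$.

Next,
\[
|\av{\omega(-\Delta)P_sR}|=|\av{\nabla\omega_s\cdot\nabla R}|\le I(s)^{1/2}\av{\omega_s|\nabla R|^2}^{1/2},
\]
and $Z=\int_0^\infty m(s)\av{\omega_s|\nabla R|^2}ds$. The Cauchy--Schwarz inequality in $s$ and Lemma \ref{lem:fisher} give
\[
\av{\omega\Lambda W}^2\le4Z\int_0^\infty\frac{I(s)}{s\,m(s)}\,ds\le4ZJ\Big(2s_0X+\frac d2\log\frac1{s_0}+C\Big).\qedhere
\]
\end{proof}

\subsection{Energy estimate and proof of Theorem \ref{thm:forced}}

Let $W=2R-\mu R$, with $s_0$ independent of time. By (O.1),
\[
W_t=1+\frac1{\rho^2}\Big(\Delta W+|\nabla R|^2-\frac12\mu|\nabla R|^2\Big)+\frac\gamma\rho\Lambda W+2\eta-\mu\eta.
\]
Since $2\nabla R=\nabla W+\nabla\mu R$, Note \ref{note:mu} gives
\[
|\nabla R|^2\le\tfrac34|\nabla W|^2+\tfrac38\,\mu|\nabla R|^2.
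\]
Define $E=\log\av{e^W}$ and $\omega=e^{W-E}$. Then $\av\omega=1$, and $X=\av{\omega|\nabla W|^2}=-\av{\omega\Delta W}$. Using Lemma \ref{lem:Lambda} and Young's inequality, we obtain
\begin{align*}
E'=\av{\omega W_t}&\le1+3\|\eta\|_\infty-\frac X{4\rho^2}-\frac Z{8\rho^2}+\frac\gamma\rho\av{\omega\Lambda W}\\
&\le1+3\|\eta\|_\infty-\frac X{4\rho^2}+2C_3\gamma^2J(s_0X+J).
\end{align*}
Choose $s_0=c(2+\gamma\rho_*)^{-4}$ with $0<c\le1$. Since $J\le3s_0^{-1/2}$, we have $\gamma^2\rho_*^2Js_0\le3\sqrt c$. For small $c$, depending only on $\MM$, the two terms containing $X$ therefore have a nonpositive sum. Also $J\le C\log(2+\gamma\rho_*)$. Hence
\[
E'\le1+3\|\eta\|_\infty+C\gamma^2\log^2(2+\gamma\rho_*).
\]
By Jensen's inequality $\av R=\av W\le E$, while $E(0)\le2\max R_0-\min R_0$. This proves (\ref{forced}). The channel bound follows on taking $\rho_*=L$.

For an expanding flame with bounded $\eta$, let $\rho_*=\max_{[0,T]}\rho$, and apply (\ref{forced}) at a time when this maximum is attained. We get
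\[
\rho_*\le C'(1+T)\log^2(2+\gamma\rho_*),
\]
where $C'$ depends on $\MM$, $\gamma$, $R_0$ and $\sup|\eta|$, but not on $T$. This implies first that $\rho_*=O(T^2)$, and then, on substituting into the logarithm, that $\rho_*=O(T\log^2T)$. \qed

\section{Appendix}

\subsection{Proof of Proposition \ref{prop:exist}}

With $\sigma$ as the time variable, (A.1) becomes the semilinear system
\[
g_\sigma=g_{\theta\theta}+g_\theta^2+\gamma\rho\Lambda g,\qquad t_\sigma=\rho^2,\qquad\rho=t+2\av g.
\]
The terms other than $g_{\theta\theta}$ are Lipschitz on bounded sets from $H^2\times\mathbb R$ to $H^1\times\mathbb R$. Duhamel's formula and the contraction principle give a unique local solution. It is smooth for $\sigma>0$, and it continues as long as $\|g\|_{H^2}$ and $t$ stay bounded. It therefore suffices to bound $\|g\|_{H^2}$ on bounded intervals of $t$.

By (A.2), $\rho\ge\rho_0$ and $\frac d{dt}\|u\|^2\le\frac{\gamma^2}2\|u\|^2$. So $\|u\|$, $\rho$ and $\av g$ are bounded on such intervals. Using $b|k|\le\frac12(ak^2+\gamma^2)$, we also find
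\[
\frac12\frac d{dt}\|u_\theta\|^2\le-\frac a2\|u_{\theta\theta}\|^2+\frac{\gamma^2}2\|u_\theta\|^2+a\av{u_\theta^3}.
\]
By interpolation,
\[
|\av{u_\theta^3}|\le C\|u\|^{5/4}\|u_{\theta\theta}\|^{7/4}\le\tfrac12\|u_{\theta\theta}\|^2+C\|u\|^{10}.
\]
Gronwall's inequality now bounds $\|u_\theta\|$. \qed

\end{document}
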